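# A Short Proof of the Burgess Theorems for Bilateral State-Based Modal Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anttila has shown that two formulas $\phi$ and $\psi$ of bilateral state-based modal logic (BSML), or of its extension with the global disjunction, are equivalent to some formula and to its dual negation exactly when no team supporting $\phi$ meets a team supporting $\psi$. The known proof goes through Hintikka formulas, team bisimulation, Craig interpolation and a separation theorem. We give a proof that uses none of these. A few elementary equivalences put each $\phi$ into a normal form $\phi^*$ whose dual negation is the weakest formula incompatible with $\phi$. The required formula is then $\phi^*\vee\neg(\psi^*\vee\zeta)$, where $\zeta$ and $\neg\zeta$ are both supported by the empty team alone. The same pattern gives the Burgess theorems for the propositional fragments of the two logics and for propositional dependence logic.

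## 1 Introduction

### 1.1 Burgess' Theorem and Its Team-Semantic Analogues

In logics of imperfect information, equivalent sentences can have inequivalent dual negations. Burgess [8] determined how far this goes for Henkin sentences: any two of them with no common model are equivalent, respectively, to a single sentence and to its dual negation. Dechesne [9] transferred the result to independence-friendly logic, and Kontinen and Väänänen [11] extended it to open formulas of dependence logic.

Aloni's BSML [1] has a negation of the same kind. Its formulas are evaluated on *teams*, that is, sets of worlds. A team may *support* or *anti-support* a formula, and $\neg$ exchanges these two relations. Call $\phi$ and $\psi$ *ground-incompatible* if a team supporting $\phi$ never meets a team supporting $\psi$. The main theorem of Anttila [4] (see also [5]) concerns BSML and its extension $\mathrm{BSML}^{⩔}$ with the global disjunction. It says that in either logic, $\phi$ and $\psi$ are ground-incompatible if and only if $\phi\equiv\theta$ and $\psi\equiv\neg\theta$ for some $\theta$, which can be taken to contain exactly the variables of $\phi$ and $\psi$. In the terminology of [4], the two logics are *bicomplete* for ground-incompatible pairs, modulo expressive power.

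### 1.2 The Proof in Outline

The argument in [4, Section 2.3] follows that of Burgess. It first proves a separation theorem. Classical consequences of $\phi$ and of $\psi$ are assembled from Hintikka formulas, invariance under team bisimulation shows them to be incompatible, and interpolation for the modal logic K supplies a classical formula separating them. A further lemma rewrites $\phi$ and $\psi$ so that their negations hold in the empty team. The rewritten formulas are then combined with the separating one.

We replace both preparations by a single observation:

> Every $\phi$ has an equivalent $\phi^*$ such that each formula ground-incompatible with $\phi$ entails $\neg\phi^*$.

Thus $\phi^*$ itself separates $\phi$ from $\psi$. Since $\bot$ is ground-incompatible with everything, $\neg\phi^*$ also holds in the empty team. We obtain $\phi^*$ by a direct induction on $\phi$, and the theorem then takes a few lines. The only outside result used is that passing to a disjoint union of Kripke models preserves the truth of ordinary modal formulas [7].

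Section 2 contains the whole proof. Section 3 adapts it to three propositional logics treated in [4], and Section 4 shows how to recover the separation theorem.

### 1.3 Remarks on Earlier Work

The shape of our normal form is not new. Lück [12] reduces modal team logic, which has a Boolean negation and different modalities, to Boolean combinations of classical formulas. The disjunctive forms and the elimination of the split disjunction used there are of the same kind as ours. Galliani [10] has a related first-order result. For BSML, Anttila and Knudstorp [6] build normal forms of this shape from Hintikka formulas, and the distribution laws we need appear in [2]. What we add is the computation of the *dual negation* of the normal form, and its use in place of separation.

Three further ingredients are borrowed. The easy direction of the theorem is [3, Proposition 3.3.9]. Our $\zeta$ is a padded version of the formula $\theta_0$ of [4], whose prototype is a sentence of Väänänen's used in [8]. The disjoint union in Lemma 2.9 is a simpler form of a step in the separation argument of [4]. We prove all of these in the form in which we use them.

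## 2 Burgess Theorems for BSML and $\mathrm{BSML}^{⩔}$

We fix the logics and prove the easy direction in Section 2.1, construct $\phi^*$ in Section 2.2, and derive the theorems in Section 2.3.

### 2.1 Preliminaries

**Definition 2.1 (Syntax).** The formulas of BSML are given by
$$\phi::=p\mid\bot\mid\mathrm{NE}\mid\neg\phi\mid\phi\wedge\phi\mid\phi\vee\phi\mid\Diamond\phi .$$
The logic $\mathrm{BSML}^{⩔}$ also allows $\phi\mathbin{⩔}\phi$. A formula containing neither $\mathrm{NE}$ nor $⩔$ is *classical*.

The letters $\alpha,\beta,\gamma$ always denote classical formulas, and $\mathsf P(\phi)$ is the set of variables of $\phi$. A *team* on a Kripke model $M=(W,R,V)$ is a subset of $W$, and $R[w]$ is the set of successors of $w$. Only the variables occurring in a formula affect its evaluation, so we may take valuations to be defined on all variables.

**Definition 2.2 (Semantics).** Support ($\vDash$) and anti-support ($⫤$) by a team $s$ on $M$ are defined as follows.

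| Formula | Supported by $s$ iff | Anti-supported by $s$ iff |
|---|---|---|
| $p$ | $s\subseteq V(p)$ | $s\cap V(p)=\emptyset$ |
| $\bot$ | $s=\emptyset$ | always |
| $\mathrm{NE}$ | $s\neq\emptyset$ | $s=\emptyset$ |
| $\neg\phi$ | $s\mathrel{⫤}\phi$ | $s\vDash\phi$ |
| $\phi\wedge\psi$ | $s\vDash\phi$ and $s\vDash\psi$ | $s=t\cup u$ for some $t\mathrel{⫤}\phi$, $u\mathrel{⫤}\psi$ |
| $\phi\vee\psi$ | $s=t\cup u$ for some $t\vDash\phi$, $u\vDash\psi$ | $s\mathrel{⫤}\phi$ and $s\mathrel{⫤}\psi$ |
| $\phi\mathbin{⩔}\psi$ | $s\vDash\phi$ or $s\vDash\psi$ | $s\mathrel{⫤}\phi$ and $s\mathrel{⫤}\psi$ |
| $\Diamond\phi$ | for each $w\in s$, some nonempty $t\subseteq R[w]$ supports $\phi$ | for each $w\in s$, $R[w]\mathrel{⫤}\phi$ |

Entailment $\phi\vDash\psi$ and equivalence $\phi\equiv\psi$ refer to support, over all teams on all models. A formula is *satisfiable* if some team, possibly empty, supports it. We put
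$$\top:=\neg\bot,\qquad \bot\!\!\!\bot:=\bot\wedge\mathrm{NE},\qquad \Box\phi:=\neg\Diamond\neg\phi .$$
So $\bot\!\!\!\bot$ is unsatisfiable, and $s\vDash\Box\phi$ iff $R[w]\vDash\phi$ for each $w\in s$.

The support conditions of $\wedge,\vee,⩔,\Diamond,\Box$ mention only the support of their arguments. These arguments may therefore be replaced by equivalents. The table also gives
$$\neg\neg\phi\equiv\phi,\quad \neg(\phi\wedge\psi)\equiv\neg\phi\vee\neg\psi,\quad \neg(\phi\vee\psi)\equiv\neg(\phi\mathbin{⩔}\psi)\equiv\neg\phi\wedge\neg\psi,\quad \neg\Diamond\phi\equiv\Box\neg\phi .$$
Hence each formula has an equivalent *negation normal form*, built from atoms and negated atoms by these five operations.

Write $s_\alpha$ for the set of worlds in $s$ at which $\alpha$ is true in the ordinary Kripke semantics.

**Fact 2.3 (Classical formulas).** *We have $s\vDash\alpha$ iff $s_\alpha=s$, and $s\mathrel{⫤}\alpha$ iff $s_\alpha=\emptyset$.*

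*Proof.* Use simultaneous induction on $\alpha$. Where a splitting is required, split $s$ by the truth value of the first immediate subformula. Where a nonempty subteam of $R[w]$ is required, take a singleton. ∎

**Definition 2.4 (Ground-incompatibility).** Formulas $\phi$ and $\psi$ are *ground-incompatible* if $M,s\vDash\phi$ and $M,t\vDash\psi$ always imply $s\cap t=\emptyset$.

**Proposition 2.5.** *If $s\vDash\theta$ and $t\mathrel{⫤}\theta$ on the same model, then $s\cap t=\emptyset$.*

*Proof.* We use induction on $\theta$. The atomic cases are immediate, and $\neg$ exchanges $s$ and $t$. For $\vee$ and $⩔$, the team $s$ is a union of teams that each support a disjunct, while $t$ anti-supports both disjuncts. So $t$ meets none of these teams. The case of $\wedge$ is that of $\vee$ with $s$ and $t$ exchanged. For $\Diamond\chi$, a world $w\in s\cap t$ would give a nonempty subteam of $R[w]$ supporting $\chi$, while $R[w]\mathrel{⫤}\chi$. This contradicts the induction hypothesis. ∎

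### 2.2 Normal Forms and Their Negations

**Definition 2.6 (Basic and normal formulas).** Let $\blacklozenge\beta:=(\beta\wedge\mathrm{NE})\vee\top$. For classical $\alpha$ and a finite, possibly empty, set $B=\{\beta_1,\dots,\beta_n\}$ of classical formulas, let
$$\langle\alpha;B\rangle:=\alpha\wedge\blacklozenge\beta_1\wedge\dots\wedge\blacklozenge\beta_n .$$
We call this a *basic* formula with *bound* $\alpha$. A *normal* formula is a $⩔$-disjunction of one or more basic formulas.

**Fact 2.7 (Semantics of basic formulas).**

(i) *$s\vDash\langle\alpha;B\rangle$ iff $s_\alpha=s$ and $s_\beta\neq\emptyset$ for all $\beta\in B$.*

(ii) *$s\mathrel{⫤}\langle\alpha;B\rangle$ iff $s_\alpha=\emptyset$.*

*Proof.* By Fact 2.3, $s\vDash\blacklozenge\beta$ iff $s_\beta\ne\emptyset$, which gives (i). Only $\emptyset$ anti-supports $\top$, and $\emptyset$ also anti-supports $\beta\wedge\mathrm{NE}$. So $\blacklozenge\beta$ is anti-supported by $\emptyset$ and by no other team. Hence $s\mathrel{⫤}\langle\alpha;B\rangle$ iff $s\mathrel{⫤}\alpha$, which gives (ii). ∎

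**Lemma 2.8 (Normal form).** *Every formula is equivalent to a normal formula with the same variables. For a formula of BSML, the normal formula can be taken to be basic.*

*Proof.* We use induction on negation normal forms. Classical formulas are basic, $\mathrm{NE}\equiv\langle\top;\{\top\}\rangle$, and $\neg\mathrm{NE}\equiv\bot$. Writing $\alpha\wedge B$ for $\{\alpha\wedge\beta:\beta\in B\}$, we have
$$
\begin{aligned}
\langle\alpha;B\rangle\wedge\langle\alpha';B'\rangle&\equiv\langle\alpha\wedge\alpha';\,B\cup B'\rangle, &&(1)\\
\langle\alpha;B\rangle\vee\langle\alpha';B'\rangle&\equiv\langle\alpha\vee\alpha';\,(\alpha\wedge B)\cup(\alpha'\wedge B')\rangle, &&(2)\\
\Diamond\langle\alpha;B\rangle&\equiv\Diamond\alpha\wedge\textstyle\bigwedge_{\beta\in B}\Diamond(\alpha\wedge\beta), &&(3)\\
\Box\langle\alpha;B\rangle&\equiv\Box\alpha\wedge\textstyle\bigwedge_{\beta\in B}\Diamond\beta. &&(4)
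\end{aligned}
$$
Equivalences (1) and (4) restate Fact 2.7(i), applied to a team $s$ and to the teams $R[w]$, respectively.

For (2) and (3), the same fact shows that if $t\subseteq s$ supports $\langle\alpha;B\rangle$, then $t\subseteq s_\alpha$ and $s_\alpha$ supports it too. Moreover, $s_\alpha$ supports it exactly when each member of $\alpha\wedge B$ is true somewhere in $s$. On the left of (2) we may thus take the two parts of $s$ to be $s_\alpha$ and $s_{\alpha'}$, and these cover $s$ iff $\alpha\vee\alpha'$ is true throughout $s$. On the left of (3) we may take the subteam of $R[w]$ to be $R[w]_\alpha$, and this is nonempty iff $\Diamond\alpha$ is true at $w$. Both equivalences follow.

All four right-hand sides are basic, the last two being classical. This settles BSML.

When $⩔$ is present, note that $\wedge$ and $\vee$ distribute over it, and that
$$\Diamond(\chi\mathbin{⩔}\eta)\equiv\Diamond\chi\vee\Diamond\eta,\qquad \Box(\chi\mathbin{⩔}\eta)\equiv\Box\chi\vee\Box\eta .$$
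For these two laws, sort the worlds of the team by which disjunct serves them. Together with (1)–(4), this shows that normal formulas are closed, up to equivalence, under all five operations. No step changes the set of variables. ∎

By Fact 2.7(ii), the negation of a normal formula depends only on its bounds. To make the negation as weak as possible, it suffices to discard the bounds of unsatisfiable disjuncts.

**Lemma 2.9 (Weakest negation).** *Let $L$ be BSML or $\mathrm{BSML}^{⩔}$. For each $\phi\in L$ there is a normal $\phi^*\in L$, with $\phi^*\equiv\phi$ and $\mathsf P(\phi^*)\subseteq\mathsf P(\phi)$, such that*
$$\psi\vDash\neg\phi^*\quad\text{whenever $\psi$ is ground-incompatible with $\phi$.}$$
*In particular, taking $\psi=\bot$, the empty team anti-supports $\phi^*$.*

*Proof.* Take the normal formula given by Lemma 2.8, and change the bound of each unsatisfiable disjunct to $\bot$. Call the result $\phi^*$. An altered disjunct entails the original one and so remains unsatisfiable. Hence $\phi^*\equiv\phi$.

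Let $\psi$ be ground-incompatible with $\phi$, and let $M,t\vDash\psi$. By Fact 2.7(ii) and the anti-support clause for $⩔$, we must show that $t_\alpha=\emptyset$ for each disjunct $\langle\alpha;B\rangle$ of $\phi^*$. Suppose that $w\in t_\alpha$. Then $\alpha$ is not $\bot$, so the disjunct is supported by some team $s$ on some model $N$.

Pass to the disjoint union of $M$ and $N$. This preserves the truth values of classical formulas at worlds, so by Fact 2.7(i) and Lemma 2.8 it preserves support. Thus $t$ still supports $\psi$. By Fact 2.7(i), $s\cup\{w\}$ supports $\langle\alpha;B\rangle$, and hence $\phi$. Both teams contain $w$, a contradiction. ∎

### 2.3 The Theorems

**Theorem 2.10 (Burgess theorems for BSML and $\mathrm{BSML}^{⩔}$).** *Let $L$ be either logic, and let $\phi,\psi\in L$. The following are equivalent:*

(i) *$\phi$ and $\psi$ are ground-incompatible.*

(ii) *Some $\theta\in L$ satisfies $\theta\equiv\phi$, $\neg\theta\equiv\psi$ and $\mathsf P(\theta)=\mathsf P(\phi)\cup\mathsf P(\psi)$.*

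*Proof.* Proposition 2.5 gives (ii) ⟹ (i), even without the condition on variables. Assume (i), and put
$$\omega:=\bot\!\!\!\bot\vee\neg\bot\!\!\!\bot\vee\phi\vee\psi,\qquad \zeta:=\Diamond\omega,\qquad \theta:=\phi^*\vee\neg(\psi^*\vee\zeta).$$
Then $\theta$ belongs to $L$ and has the required variables. The first disjunct of $\omega$ prevents any team from supporting $\omega$, and the second prevents any team from anti-supporting it. Hence $\zeta\equiv\bot\equiv\neg\zeta$. By Lemma 2.9, $\bot\vDash\neg\psi^*$ and $\psi\vDash\neg\phi^*$. Therefore
$$
\begin{aligned}
\theta&\equiv\phi^*\vee(\neg\psi^*\wedge\neg\zeta)\equiv\phi\vee\bot\equiv\phi,\\
\neg\theta&\equiv\neg\phi^*\wedge(\psi^*\vee\zeta)\equiv\neg\phi^*\wedge\psi\equiv\psi. \qquad ∎
\end{aligned}
$$

For a finite set $\mathsf X\supseteq\mathsf P(\phi)$ of variables, let $\|\phi\|_{\mathsf X}$ be the class of pairs $(M,s)$ over $\mathsf X$ with $M,s\vDash\phi$. Ground-incompatibility of two such classes is defined as for formulas. Since $\theta$ has no new variables, the theorem can be restated as follows.

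**Corollary 2.11 (Bicompleteness).** *Let $L$ be either logic, and let $\mathsf X$ be finite. The pairs $(\|\theta\|_{\mathsf X},\|\neg\theta\|_{\mathsf X})$ with $\theta\in L$ are exactly the ground-incompatible pairs of $L$-definable classes over $\mathsf X$.*

The classes definable in $\mathrm{BSML}^{⩔}$ are those invariant under bounded team bisimulation [2]. The classes definable in BSML are those that are, in addition, convex and union closed [6]. Substituting these descriptions into the corollary gives the other formulations of bicompleteness in [4, Section 2.3].

## 3 Burgess Theorems for Propositional Team Logics

Teams are now sets of valuations, and the clauses of Definition 2.2 are read accordingly. Let $\mathrm{PL}(\mathrm{NE})$ and $\mathrm{PL}(\mathrm{NE},⩔)$ be the $\Diamond$-free fragments of our two logics. Say that $\theta$ *realizes* $(\phi,\psi)$ if it meets the three conditions of Theorem 2.10(ii). The theorems of this section are again due to Anttila [4, Sections 3.3–3.4].

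### 3.1 The Propositional Fragment of $\mathrm{BSML}^{⩔}$

**Theorem 3.1.** *A pair of $\mathrm{PL}(\mathrm{NE},⩔)$-formulas is realized in that logic iff it is ground-incompatible.*

*Proof.* Lemmas 2.8 and 2.9 introduce no modality into a propositional formula, and the disjoint union is now unnecessary. So only $\zeta$ must be changed. The formula $\bot\mathbin{⩔}\omega$ is supported just by $\emptyset$ and anti-supported by no team. Hence $\zeta:=\bot\mathbin{⩔}\neg(\bot\mathbin{⩔}\omega)$ satisfies $\zeta\equiv\bot\equiv\neg\zeta$, and the proof of Theorem 2.10 applies. ∎

### 3.2 The Propositional Fragment of BSML and Propositional Dependence Logic

Propositional dependence logic PD extends classical propositional logic with atoms ${=}(p_1,\dots,p_n,q)$. A team supports such an atom if any two of its members that agree on $p_1,\dots,p_n$ also agree on $q$. Only $\emptyset$ anti-supports it. Proposition 2.5 and negation normal form extend to these atoms at once. An induction on negation normal forms shows that PD-formulas are supported by $\emptyset$ and preserved under taking subteams (cf. [14]).

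The *ground* $|\phi|$ is the union of the teams supporting $\phi$. Two formulas are *ground-complementary* if their grounds are complements of each other. Following [13, 4], the *flattening* $\phi^f$ is obtained by replacing $\mathrm{NE}$ and all dependence atoms with $\top$.

**Lemma 3.2.** *If $\phi$ is a satisfiable formula of $\mathrm{PL}(\mathrm{NE})$ or PD, then $|\phi|=|\phi^f|$.*

*Proof.* Passing to negation normal form preserves $\phi^f$ up to classical equivalence. For $\mathrm{PL}(\mathrm{NE})$, the atomic cases of Lemma 2.8 together with (1) and (2) show that $\phi$ is equivalent to a basic formula whose bound is equivalent to $\phi^f$. By Fact 2.7(i), a satisfiable basic formula has the same ground as its bound.

For PD, closure under subteams gives $w\in|\phi|$ iff $\{w\}\vDash\phi$. By induction, this holds iff $\phi^f$ is true at $w$. Indeed, a singleton supports every dependence atom and no negated one, and it supports a disjunction iff it supports a disjunct. ∎

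**Theorem 3.3.** *A pair of PD-formulas is realized in PD iff it is ground-complementary. A pair of $\mathrm{PL}(\mathrm{NE})$-formulas is realized in $\mathrm{PL}(\mathrm{NE})$ iff it is ground-complementary or one of its members is unsatisfiable.*

*Proof.* Necessity follows from Lemma 3.2, since $(\neg\theta)^f=\neg\theta^f$ and all PD-formulas are satisfiable. For sufficiency, we may assume that $\emptyset$ anti-supports both $\phi$ and $\psi$. This is automatic in PD, and in $\mathrm{PL}(\mathrm{NE})$ we replace them with the basic formulas of Lemma 2.8.

If $\psi$ is unsatisfiable, then $\bot\wedge\psi$ is supported by no team and anti-supported by all. So $\phi\wedge\neg(\bot\wedge\psi)$ realizes the pair. If $\phi$ is unsatisfiable, exchange the two formulas and negate the result.

Otherwise let $\alpha:=\phi^f$, so that $|\phi|=|\alpha|$ and $|\psi|=|\neg\alpha|$. Put
$$\theta:=(\phi\wedge\alpha)\vee\neg(\psi\vee\alpha).$$
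By Proposition 2.5, $\neg\phi\vDash\neg\alpha$ and $\neg\psi\vDash\alpha$. Since $\emptyset$ supports $\neg\phi$ and $\neg\psi$, it follows that $\neg\phi\vee\neg\alpha\equiv\neg\alpha$ and $\neg\psi\wedge\neg\alpha\equiv\bot$. Hence
$$\theta\equiv(\phi\wedge\alpha)\vee\bot\equiv\phi,\qquad \neg\theta\equiv\neg\alpha\wedge(\psi\vee\alpha)\equiv\neg\alpha\wedge\psi\equiv\psi .$$
The middle equivalence for $\neg\theta$ holds because a team supporting $\neg\alpha$ has no nonempty subteam supporting $\alpha$. ∎

## 4 Concluding Remarks

The Burgess theorems for BSML and $\mathrm{BSML}^{⩔}$ rest on two facts. Each formula has an equivalent whose negation is as weak as Proposition 2.5 allows, and some formula $\zeta$ satisfies $\zeta\equiv\bot\equiv\neg\zeta$. Lemma 3.2 rules out such a $\zeta$ in $\mathrm{PL}(\mathrm{NE})$ and PD. There a classical formula takes its place, and the two grounds must be complementary unless one formula is unsatisfiable. The remaining Burgess theorems of [4], for Hawke and Steinert-Threlkeld's logic and for a variant of $\mathrm{NE}$, already have short direct proofs, and we have not revisited them.

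Although we did not need the separation theorem of [4], it is easy to recover. Let $\gamma_\phi$ be the $\vee$-disjunction of the bounds of $\phi^*$. By Fact 2.7, $\phi\vDash\gamma_\phi$ and $\neg\gamma_\phi\equiv\neg\phi^*$. If $\psi$ is ground-incompatible with $\phi$, Lemma 2.9 gives $\psi\vDash\neg\gamma_\phi$. So $\gamma_\phi$ is ground-incompatible with $\psi$, and the lemma applied to $\psi$ gives $\gamma_\phi\vDash\neg\gamma_\psi$. A Craig interpolant $\gamma$ in K for this entailment satisfies $\phi\vDash\gamma$, $\psi\vDash\neg\gamma$ and $\mathsf P(\gamma)\subseteq\mathsf P(\phi)\cap\mathsf P(\psi)$. Interpolation thus serves only to restrict the variables of the separating formula, which the Burgess theorems do not require.

## References

[1] M. Aloni, "Logic and conversation: the case of free choice," *Semantics and Pragmatics* 15 (2022), article 5.

[2] M. Aloni, A. Anttila and F. Yang, "State-based modal logics for free choice," *Notre Dame Journal of Formal Logic* 65 (2024). arXiv:2305.11777.

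[3] A. Anttila, *The Logic of Free Choice: Axiomatizations of State-based Modal Logics*, MSc thesis, University of Amsterdam, 2021.

[4] A. Anttila, "Bicompleteness theorems for team logics with the dual negation," arXiv:2410.07067.

[5] A. Anttila, *Not Nothing: Nonemptiness in Team Semantics*, PhD thesis, University of Amsterdam, ILLC Dissertation Series DS-2025-04, 2025.

[6] A. Anttila and S. B. Knudstorp, "Convex team logics," arXiv:2503.21850.

[7] P. Blackburn, M. de Rijke and Y. Venema, *Modal Logic*, Cambridge University Press, 2001.

[8] J. P. Burgess, "A remark on Henkin sentences and their contraries," *Notre Dame Journal of Formal Logic* 44 (2003), 185–188.

[9] F. Dechesne, *Game, Set, Maths: Formal Investigations into Logic with Imperfect Information*, PhD thesis, Tilburg University, 2005.

[10] P. Galliani, "On strongly first-order dependencies," arXiv:1403.3698.

[11] J. Kontinen and J. Väänänen, "A remark on negation in dependence logic," *Notre Dame Journal of Formal Logic* 52 (2011), 55–65.

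[12] M. Lück, "Axiomatizations of team logics," *Annals of Pure and Applied Logic* 169 (2018), 928–969. arXiv:1602.05040.

[13] J. Väänänen, *Dependence Logic*, Cambridge University Press, 2007.

[14] F. Yang and J. Väänänen, "Propositional logics of dependence," *Annals of Pure and Applied Logic* 167 (2016), 557–589.
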